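\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ip}[2]{\left\langle {#1}, {#2} \right\rangle}
\newcommand{\abs}[1]{\left\vert {#1}\right\vert}
\newcommand{\norm}[1]{\left\Vert {#1}\right\Vert}
\newcommand{\avg}[1]{\left\langle {#1}\right\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\Atwoup}{{A_2^{\uparrow}}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{An Elementary Proof of the One-Sided $A_2$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a Calder\'on-Zygmund operator on the line whose kernel $K(x,y)$ is zero for $x<y$ has norm $O([w]_{\Atwoup})$ on $L^2(w)$. This contains the theorem of Green, Petrov, and Wick, including weights that vanish on a half-line, and recovers the linear bound of Lerner and of Wu and Xie. We maximize a product of two integrals over all positions and scales, make one Calder\'on-Zygmund decomposition near the maximizer, and finish by considering a shortest counterexample. No dyadic intervals, sparse families, maximal truncations, or weak-type bounds for the operator are used.
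\end{abstract}

\maketitle

\section{Introduction}
An operator that moves information in only one direction tolerates weights that decay arbitrarily fast in that direction. Sawyer \cite{sawyer} made this precise for the one-sided maximal function, whose $L^2$ weights form a class $\Atwoup$ much larger than Muckenhoupt's $A_2$. Aimar, Forzani, and Mart\'in-Reyes \cite{afm} showed that singular integrals with kernels supported on a half-line are bounded for the same weights, and Chill and Kr\'ol \cite{chill-krol} treated operator-valued kernels.

For a general Calder\'on-Zygmund operator (CZO), Hyt\"onen \cite{hytonen} proved the sharp estimate
\[ \norm{Tf}_{L^2(w)} \lesssim [w]_{A_2}\norm{f}_{L^2(w)}. \]
Chen, Han, and Lacey \cite{chl} conjectured its one-sided analogue. The obstacle is that the usual proofs pair an average of $f$ with an average of a test function $g$ over the same interval. Such a product counts mass of $f$ lying to the right of mass of $g$, and $\Atwoup$ gives no control over that configuration.

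Green, Petrov, and Wick \cite{gpw} proved that an upward-mapping CZO satisfies
\begin{equation}\label{e:log}
\norm{T}_{L^2(w)\to L^2(w)} \lesssim [w]_{\Atwoup}\bigl(1+\log [w]_{\Atwoup}\bigr),
\end{equation}
by combining a two-weight testing theorem with extrapolation of the endpoint estimate of Riveros and Vidal \cite{riveros-vidal}. The logarithm was removed independently by Lerner \cite{lerner}, using sparse domination, and by Wu and Xie \cite{wu-xie}, using dyadic testing. Our purpose is to give a simpler proof of \eqref{e:log}, in this sharp form.

\begin{theorem}\label{thm:A2}
If $T$ is an upward-mapping CZO on $\R$ and $w\in\Atwoup$, then
\[ \norm{T}_{L^2(w)\to L^2(w)} \lesssim [w]_{\Atwoup}. \]
In particular, since $[w]_{\Atwoup}\ge1$, estimate \eqref{e:log} holds.
\end{theorem}

As in \cite{lerner}, the main step is the unweighted inequality
\begin{equation}\label{e:intro}
\abs{\ip{Tf}{g}} \lesssim \int_\R \sup_{s>0}\left(\frac1s\int_{t-s}^t|f|\right)\left(\frac1s\int_t^{t+s}|g|\right)dt .
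\end{equation}
Both \eqref{e:intro} and the short passage from it to the weighted bound are due to Lerner. His proof of \eqref{e:intro} starts from the weak-type $(1,1)$ theorems for $T$ and its maximal truncation. He transfers them to all conjugates of $T$ by monotone multipliers and to their grand maximal operators. He then runs a sparse recursion in which the multiplier is optimized on each interval, and proves a separate geometric inequality for the optimized coefficients.

What is new here is a proof of \eqref{e:intro} that needs none of these steps. We choose $t$ and $s$ to maximize
\begin{equation}\label{e:Psi}
\Psi(t,s)=\frac{1}{\sqrt s}\int_{t-s}^t|f|\int_t^{t+s}|g| .
\end{equation}
Maximality produces an interval of length comparable to $s$ on which $f$ has no more mass, up to a constant, than it has just to the left, and $g$ has no more than it has just to the right. There the obstacle described above is absent, and an ordinary Calder\'on-Zygmund decomposition reduces \eqref{e:intro} to shorter intervals. It follows that there is no shortest counterexample. Beyond basic measure theory, the only result we quote is the maximal theorem on the line.

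Some of the devices are familiar. Reducing an estimate to its own localizations is the scheme of Lacey \cite{lacey}. Decomposing $f$ and $g$ simultaneously, so that only the $L^2$ bound for $T$ is needed, is taken from the sparse form bounds of Conde-Alonso, Culiuc, Di Plinio, and Ou \cite{ccdo}. Rescaling at an extremal point is standard in blow-up arguments. We work only in dimension one and with $p=2$; other exponents, sharpness, and mixed bounds can be found in \cite{lerner,wu-xie}.

\section{Preliminaries}
We use the operators and weights of \cite{gpw}, and write $\ip{f}{g}=\int_\R fg$.

\begin{definition}\label{def:cz}
A bounded linear operator $T$ on $L^2(\R)$ is an upward-mapping CZO if
\[ Tf(x)=\int K(x,y)f(y)\,dy \]
for compactly supported $f\in L^2(\R)$ and almost every $x\notin\supp f$, where, for some $C,\ep>0$,
\begin{itemize}
\item[1.] $K(x,y)=0$ for $x<y$;
\item[2.] $|K(x,y)|\le C/(x-y)$ for $x>y$;
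\item[3.] for $x>y$ and $|h|\le\frac12(x-y)$,
\[ |K(x,y)-K(x+h,y)|+|K(x,y)-K(x,y-h)|\le \frac{C|h|^\ep}{(x-y)^{1+\ep}}. \]
\end{itemize}
\end{definition}

Decreasing $\ep$ preserves these conditions, so we assume $\ep<1$. Implicit constants depend only on $C$, $\ep$, and $\norm T=\norm{T}_{L^2\to L^2}$. These quantities are unchanged when $T$ is conjugated by a translation or a positive dilation. By the first condition and $L^2$ continuity,
\begin{equation}\label{e:causal}
f=0 \text{ a.e. on } (-\infty,t) \quad\Longrightarrow\quad Tf=0 \text{ a.e. on } (-\infty,t).
\end{equation}

Let $\avg{f}_I=|I|^{-1}\int_I|f|$, and let $I^-$ and $I^+$ be the left and right halves of an interval $I$.

\begin{definition}\label{def:A2}
Let $\HH$ be $\R$ or a half-line $(-\infty,z)$. Let $w\in L^1_{\mathrm{loc}}(\R)$ be positive a.e. on $\HH$ and zero off $\HH$. We write $w\in\Atwoup$ if
\[ [w]_{\Atwoup}=\sup_{I=[a,b)\subset\HH}\avg{w}_{I^+}\avg{w^{-1}}_{I^-}<\infty. \]
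\end{definition}

The Lebesgue differentiation theorem gives $[w]_{\Atwoup}\ge1$. The one-sided maximal functions and their bilinear counterpart are
\begin{gather*}
M^\uparrow f(t)=\sup_{s>0}\avg{f}_{(t-s,t)},\qquad M^\downarrow g(t)=\sup_{s>0}\avg{g}_{(t,t+s)},\\
\B_s(f,g)(t)=\avg{f}_{(t-s,t)}\avg{g}_{(t,t+s)},\qquad \B(f,g)=\sup_{s>0}\B_s(f,g).
\end{gather*}

Finally, let $\lambda$ be a measure with locally integrable density on an open interval $U\subset\R$, possibly unbounded. Let $M_\lambda h(t)$ be the supremum of $\lambda(J)^{-1}\int_J|h|\,d\lambda$ over compact intervals $J\subset U$ with $t\in J$ and $\lambda(J)>0$. The maximal theorem on the line states that
\begin{equation}\label{e:max}
\lambda\{M_\lambda h>\alpha\}\le\frac2\alpha\norm{h}_{L^1(\lambda)},\qquad \norm{M_\lambda h}_{L^2(\lambda)}\lesssim\norm{h}_{L^2(\lambda)},
\end{equation}
with an absolute constant; see, for example, \cite{sjogren}. The first bound holds because any finite family of intervals has a subfamily with the same union and overlap at most two. The second follows by interpolation. For Lebesgue measure on $\R$ we write $M$.

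\section{Bilinear estimate: setup and the easy parts}
We will prove \eqref{e:intro} in the following form; compare \cite[Theorem 1.2]{lerner}.

\begin{theorem}\label{thm:form}
If $T$ is an upward-mapping CZO and $f,g\in C_c(\R)$, then
\[ \abs{\ip{Tf}{g}}\lesssim\int_\R\B(f,g). \]
\end{theorem}

For a bounded interval $I$, set
\[ \Lambda(I)=\ip{T(f\chi_I)}{g\chi_I}. \]
Theorem \ref{thm:form} rests on the next proposition, which is proved in Section \ref{s:main}. The set $E$ may be an arbitrarily small fraction of $I$.

\begin{proposition}\label{p:step}
There is a constant $C_0\lesssim1$ with the following property. For bounded measurable $f,g$ and $I=[a,b]$ with $a<b$, there is a compact set $E\subset I$ with $|E|>0$ such that
\begin{equation}\label{e:step}
|\Lambda(I)|\le C_0\int_E\B(f,g)+\sum_J|\Lambda(J)|,
\end{equation}
where $J$ runs over the components of $I\setminus E$.
\end{proposition}

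In this section we deduce the theorem from the proposition, and then record the two routine estimates on $T$ that the proposition requires.

\subsection{A shortest counterexample}
\begin{proof}[Proof of Theorem \ref{thm:form}]
We may assume $C_0>\norm T$. Fix $\delta>0$ and a compact interval $I_0$ containing both supports. Call $I=[a,b]\subset I_0$, with $a<b$, a counterexample if
\[ |\Lambda(I)|\ge C_0\int_I\bigl(\B(f,g)+\delta\bigr). \]
By uniform continuity, all sufficiently short intervals satisfy
\[ |\Lambda(I)|\le\norm T\,|I|\max_I|f|\max_I|g|\le\norm T\int_I\bigl(|fg|+\delta\bigr). \]
Since $|fg|\le\B(f,g)$, they are not counterexamples. Both sides of the defining inequality are continuous in $(a,b)$. Hence, by compactness, if there is a counterexample then there is a shortest one, $I$.

Apply Proposition \ref{p:step} to $I$. Each $J$ is shorter than $I$, so its closure is not a counterexample. As $|E|>0$,
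\[ |\Lambda(I)|\le C_0\int_E\B(f,g)+C_0\int_{I\setminus E}\bigl(\B(f,g)+\delta\bigr)<C_0\int_I\bigl(\B(f,g)+\delta\bigr), \]
a contradiction. Thus $I_0$ is not a counterexample, and we let $\delta\to0$.
\end{proof}

\subsection{Interaction across a point}
\begin{lemma}\label{l:point}
Let $u$ and $v$ be bounded, with compact supports in $(-\infty,t]$ and $[t,\infty)$ respectively. Then
\begin{equation}\label{e:size}
\abs{\ip{Tu}{v}}\lesssim\int_0^\infty\B_s(u,v)(t)\,ds.
\end{equation}
If, moreover, one of $u,v$ has integral zero and is supported in $[t-\ell,t+\ell]$, then
\begin{equation}\label{e:cancel}
\abs{\ip{Tu}{v}}\lesssim\ell\,M^\uparrow u(t)\,M^\downarrow v(t).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\ge0$, write $(x-y)^{-1-\theta}=(1+\theta)\int_{x-y}^\infty s^{-2-\theta}\,ds$. If $y<t<x$ and $x-y<s$, then $y\in(t-s,t)$ and $x\in(t,t+s)$. Therefore
\begin{equation}\label{e:tonelli}
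\iint_{y<t<x}\frac{|u(y)v(x)|}{(x-y)^{1+\theta}}\,dy\,dx\le(1+\theta)\int_0^\infty\B_s(u,v)(t)\,\frac{ds}{s^\theta}.
\end{equation}
The case $\theta=0$ gives \eqref{e:size}.

For \eqref{e:cancel}, subtract $K(x,t-\ell)$ from $K(x,y)$ if the hypothesis holds for $u$, and subtract $K(t+\ell,y)$ if it holds for $v$. This does not change $\ip{Tu}{v}$. On the supports, the difference is $O(\ell^\ep(x-y)^{-1-\ep})$: use the smoothness of $K$ when $x-y\ge2\ell$, and its size otherwise. The support condition also gives
\[ \B_s(u,v)(t)\le\min(1,\ell/s)\,M^\uparrow u(t)\,M^\downarrow v(t). \]
Now apply \eqref{e:tonelli} with $\theta=\ep$, noting that $\int_0^\infty(\ell/s)^\ep\min(1,\ell/s)\,ds\lesssim\ell$.
\end{proof}

\subsection{Good and bad parts}
\begin{lemma}\label{l:cz}
Let $E$ be a nonempty compact set and $Q=[\min E,\max E]$. Let $f,g$ be bounded and supported in $Q$, with $M^\uparrow f\le L$ and $M^\downarrow g\le L$ on $E$. Then
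\[ \Bigl|\Lambda(Q)-\sum_J\Lambda(J)\Bigr|\lesssim L^2|Q|, \]
where $J=(a_J,b_J)$ runs over the components of $Q\setminus E$.
\end{lemma}

\begin{proof}
We must estimate $D(f,g)$, where
\[ D(u,v)=\ip{Tu}{v}-\sum_J\ip{T(u\chi_J)}{v\chi_J}. \]
By Cauchy-Schwarz, $|D(u,v)|\le2\norm T\norm u_2\norm v_2$. Let $f_0,g_0$ be obtained from $f,g$ by replacing them on each $J$ by their mean values, and put $u_J=(f-f_0)\chi_J$ and $v_J=(g-g_0)\chi_J$. Then $|f_0|,|g_0|\le L\chi_Q$ almost everywhere. On $J$ this holds because $a_J,b_J\in E$, and on $E$ it follows by Lebesgue differentiation. Expand
\[ D(f,g)=D(f_0,g_0)+\sum_JD(u_J,g)+\sum_JD(f_0,v_J). \]
The first term is at most $2\norm TL^2|Q|$ in modulus. By \eqref{e:causal},
\[ D(u_J,g)=\ip{Tu_J}{g\chi_{(b_J,\infty)}},\qquad D(f_0,v_J)=\ip{T(f_0\chi_{(-\infty,a_J)})}{v_J}. \]
The functions $u_J,v_J$ have integral zero, and $M^\uparrow u_J(b_J),\,M^\downarrow v_J(a_J)\le2L$. So \eqref{e:cancel}, at $t=b_J$ and $t=a_J$ respectively, shows that both terms are $O(L^2|J|)$. Sum over $J$.
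\end{proof}

\section{Main part: the extremal point and scale}\label{s:main}
We now prove Proposition \ref{p:step}. Replacing $f,g$ by $f\chi_I,g\chi_I$ can only decrease $\B(f,g)$, so we assume that both vanish off $I=[a,b]$. Write
\[ F(x,y)=\int_x^y|f|,\qquad G(x,y)=\int_x^y|g|. \]

\subsection{Normalization}
Suppose first that the function $\Psi$ in \eqref{e:Psi} is identically zero. Then either $f=0$ a.e., or $g$ vanishes a.e. to the right of the leftmost point of the essential support of $f$. By \eqref{e:causal}, $\Lambda(I)=0$, and we take $E=I$.

Otherwise $\Psi$ attains a positive maximum. Indeed, it is continuous, vanishes for $t\notin I$, and is at most both $s^{3/2}\norm f_\infty\norm g_\infty$ and $s^{-1/2}\norm f_1\norm g_1$. The proposition is invariant under translations, positive dilations, and multiplication of $f$ or $g$ by a positive constant. We may therefore assume that the maximum is at $(t,s)=(0,1)$ and that $F(-1,0)=G(0,1)=1$. Thus
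\begin{equation}\label{e:ext}
F(t-s,t)\,G(t,t+s)\le\sqrt s\qquad\text{for all } t\in\R,\ s>0.
\end{equation}

\subsection{Construction of the set $E$}
Choose $-1<p<0<q<1$ which halve the two masses:
\[ F(-1,p)=F(p,0)=\tfrac12,\qquad G(0,q)=G(q,1)=\tfrac12. \]
Then $[p,q]\subset I$, and
\begin{equation}\label{e:lower}
F(t-2,t)\ge\tfrac12,\qquad G(t,t+2)\ge\tfrac12\qquad\text{for } t\in[p,q].
\end{equation}
Using these values in \eqref{e:ext} at $(t,s)=(0,q-p)$, $(q,4)$, and $(p,4)$ gives, in turn,
\begin{equation}\label{e:three}
q-p\ge\tfrac1{16},\qquad F(q-4,q)\le4,\qquad G(p,p+4)\le4.
\end{equation}
Let $L=512$ and
\[ E=\bigl\{t\in[p,q]:\ \avg f_{(t-s,t)}\le L\text{ and }\avg g_{(t,t+s)}\le L\text{ for all }0<s\le2\bigr\}. \]
This set is compact, since each average is continuous in $t$. At every point of $[p,q]\setminus E$, one of $M(f\chi_{(q-4,q)})$ and $M(g\chi_{(p,p+4)})$ exceeds $L$. Hence \eqref{e:max} and \eqref{e:three} give $|E|\ge\frac1{16}-\frac{16}L=\frac1{32}$. By \eqref{e:lower}, $\B(f,g)\ge\frac1{16}$ on $E$, so
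\begin{equation}\label{e:gain}
\int_E\B(f,g)\ge2^{-9}.
\end{equation}

\subsection{Removing $E$}
Let $Q=[c,d]=[\min E,\max E]$. By \eqref{e:causal},
\[ \Lambda(I)=\Lambda([a,c))+\Lambda(Q)+\Lambda((d,b])+\ip{T(f\chi_{[a,c]})}{g\chi_{[c,b]}}+\ip{T(f\chi_{Q})}{g\chi_{[d,b]}}. \]
For $t\in E$, the definition of $E$ and \eqref{e:ext} give
\[ \int_0^\infty\B_s(f,g)(t)\,ds\le2L^2+\int_2^\infty s^{-3/2}\,ds\lesssim1. \]
The last two terms in the expansion are therefore $O(1)$, by \eqref{e:size} at $t=c$ and $t=d$.

Since $|Q|<2$, we have $M^\uparrow(f\chi_Q)\le L$ and $M^\downarrow(g\chi_Q)\le L$ on $E$. By Lemma \ref{l:cz}, $\Lambda(Q)$ differs by $O(1)$ from the sum of $\Lambda(J)$ over the components of $Q\setminus E$. The remaining components of $I\setminus E$ are $[a,c)$ and $(d,b]$. Summing over all components, we obtain
\[ \Bigl|\Lambda(I)-\sum_J\Lambda(J)\Bigr|\lesssim1. \]
Together with \eqref{e:gain}, this proves \eqref{e:step}. \qed

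\section{The one-sided $A_2$ theorem without logarithmic loss}
It remains to insert the weight. We follow \cite[Section 3.4]{lerner}, which is a one-sided form of the argument of Cruz-Uribe, Martell, and P\'erez \cite{cmp}, and add the observation needed when $\HH\ne\R$.

\begin{proof}[Proof of Theorem \ref{thm:A2}]
Let $d\mu=w^{-1}dx$ on $\HH$ and $d\nu=w\,dx$ on $\R$. The measure $\mu$ is locally finite on $\HH$, because every point of $\HH$ is interior to $I^-$ for some $I\subset\HH$. We claim that
\begin{equation}\label{e:halves}
\mu((t-s,t))\,\nu((t,t+s))\le6[w]_{\Atwoup}s^2,\qquad t\in\HH,\ s>0.
\end{equation}
This is immediate from Definition \ref{def:A2} unless $\HH=(-\infty,z)$ and $t+s>z$. In that case, for $r=2^k(z-t)$ with $k=0,1,\dots$, the interval $[z-2r,z)$ gives
\[ \mu([z-2r,z-r))\,\nu((t,t+s))\le[w]_{\Atwoup}r^2. \]
The intervals $[z-2r,z-r)$ with $r<2s$ cover $(t-s,t)$, and the corresponding sum of $r^2$ is at most $\frac{16}3s^2$. This proves \eqref{e:halves}.

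Let $f,g\in C_c(\HH)$, and set $g/w=0$ off $\HH$. Then $\B(f,g)$ vanishes off $\HH$, while on $\HH$, by \eqref{e:halves},
\[ \B(f,g)\le6[w]_{\Atwoup}\,M_\mu(fw)\,M_\nu(g/w). \]
Theorem \ref{thm:form}, Cauchy-Schwarz with $1=w^{-1/2}w^{1/2}$, and \eqref{e:max} yield
\begin{align*}
\abs{\ip{Tf}{g}}&\lesssim[w]_{\Atwoup}\norm{M_\mu(fw)}_{L^2(\mu)}\norm{M_\nu(g/w)}_{L^2(\nu)}\\
&\lesssim[w]_{\Atwoup}\norm f_{L^2(w)}\norm g_{L^2(\mu)}.
\end{align*}
Since $Tf$ is locally integrable and $C_c(\HH)$ is dense in $L^2(\mu)$, duality gives
\begin{equation}\label{e:final}
\norm{Tf}_{L^2(w)}\lesssim[w]_{\Atwoup}\norm f_{L^2(w)}.
\end{equation}

Finally, let $f\in L^2(\R)\cap L^2(w)$. By \eqref{e:causal}, $Tf=T(f\chi_{\HH})$ a.e. on $\HH$. Approximating $f\chi_{\HH}$ in $L^2((1+w)\,dx)$ by functions in $C_c(\HH)$, and applying Fatou's lemma along a subsequence, we obtain \eqref{e:final} for $f$. Such functions are dense in $L^2(w)$, so $T$ extends to $L^2(w)$ with the stated bound.
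\end{proof}

\end{document}
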